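\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Subset Feedback Vertex Set via Leafage in a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every chordal graph can be represented by intersecting subtrees of a host tree, and its \emph{leafage} is the least number of leaves that such a host tree can have.
In the \textsc{Subset Feedback Vertex Set} (SFVS) problem, one deletes vertices of minimum total weight so that no remaining cycle meets a prescribed set $S$.
The problem is NP-hard on chordal graphs, but Papadopoulos and Tzimas showed that it can be solved in $O(n^{2\ell+1})$ time on chordal graphs with $n$ vertices and leafage $\ell\geq 2$.
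Here we give a short proof of their theorem.
Instead of recursing over the host tree, we scan the vertices once, by depth, and show that a single triangle test decides whether the next vertex may be kept.
This turns SFVS into a longest path problem in an acyclic digraph and lowers the running time to $O(n^{2\ell-1})$.
\end{abstract}

\section{Introduction}
Interval graphs are the intersection graphs of subpaths of a path. Allowing the path to branch gives the chordal graphs \cite{G74}, and many problems become hard in the process.
The leafage of Lin, McKee, and West \cite{LinMW98} measures how much branching a chordal graph requires.
Here we consider its effect on \textsc{Subset Feedback Vertex Set} (SFVS).
The input is a graph with vertex weights and a set $S$ of vertices, and the goal is to destroy all cycles through $S$ by deleting vertices of least total weight.
SFVS is NP-hard already on split graphs, which are chordal \cite{FominHKPV14}, while it has a polynomial-time algorithm on interval graphs \cite{PapT19}.

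Several problems have been classified with respect to leafage.
Fomin et al.\ \cite{FominGR20} proved that \textsc{Dominating Set} is fixed-parameter tractable, and Galby et al.\ \cite{GalbyMSST22} gave a simpler and faster algorithm and studied cut problems.
For SFVS, one approach goes through mim-width.
A graph of leafage $\ell$ has a linear decomposition of mim-width $O(\ell)$ \cite{FominGR20}, on which the general algorithm of Bergougnoux et al.\ \cite{BergPT20} takes $n^{O(\ell^2)}$ time.
The main theorem of Papadopoulos and Tzimas \cite[Theorem~10 and Corollary~11]{PapT21} improves this to $O(n^{2\ell+1})$.\footnote{Statement numbers and comparisons refer to the arXiv version of \cite{PapT21}.}
They also showed that the weighted problem is W[1]-hard parameterized by $\ell$, so the exponent is expected to grow with $\ell$.

Their algorithm works bottom-up on the host tree.
It first expands the tree model to separate the roots and leaves of the subtrees.
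It then splits subproblems into independent parts, using two kinds of partitions, one associated with a vertex and one with an edge.
The resulting recurrence has three cases, depending on how the retained boundary vertices meet $S$. In one of them the boundary is replaced by at most $2\ell$ representatives.

Here we give a simpler proof, which yields the better bound $O(n^{2\ell-1})$.
The point is that the instance never has to be split.
A table that is allowed two vertices per leaf is already large enough to follow all branches of the host tree at the same time.
We therefore insert the vertices one by one, in order of depth, and remember for each leaf the two retained vertices that reach farthest towards it.
These pairs need to be justified only for a single insertion, and one rule covers all cases: the new vertex may be kept unless it forms a triangle meeting $S$ with the pair of a leaf below it (Lemma~\ref{lem:test}).
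Thus we need no expanded model, no partitions, no merging of subsolutions, and no separate algorithm for interval graphs.

The idea of keeping two representatives per leaf is due to Papadopoulos and Tzimas \cite{PapT21}, and for a single path it appears in their algorithm for interval graphs \cite{PapT19}.
Dynamic programming along a vertex ordering with a few chains of nested neighborhoods is familiar from the work on thinness of Mannino et al.\ \cite{ManninoORC07} and of Bonomo and de Estrada \cite{BonomoE19}.
Bonomo-Braberman et al.\ \cite{BonomoBKMP25} showed that bounded leafage implies bounded thinness, and our Lemma~\ref{lem:reach} is an elementary fact of the same kind.
Our contribution is the triangle test and the resulting sweep for SFVS. The proof uses none of these results.

\section{Preliminaries}
Throughout, $G=(V,E)$ is a finite simple graph on $n$ vertices with a weight function $w$ on $V$, and $S\subseteq V$.
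We assume that $G$ is \emph{chordal}, that is, every cycle of length at least four has a chord.
For $F\subseteq V$ we write $w(F)=\sum_{v\in F}w(v)$ and $F+v=F\cup\{v\}$.
As usual, adding or comparing weights and indexing a table take unit time.

\paragraph*{Tree models and leafage}
A \emph{tree model} of $G$ consists of a \emph{host tree} $T$ and non-empty subtrees $T_v$, $v\in V$, such that distinct vertices $u,v$ are adjacent exactly when $T_u$ and $T_v$ share a node.
The \emph{leafage} of $G$ is the least number of leaves of the host tree in a tree model of $G$.
When $T$ is rooted, its \emph{leaves} are the nodes without children, and the \emph{depth} of a node is its distance from the root.
Every node counts as its own ancestor and descendant.

If no model is supplied with the input, we obtain one as in \cite{PapT21}, from the following result of Habib and Stacho \cite{HabibS09}:
given a connected chordal graph, one can compute in $O(n^3)$ time a tree model whose host tree has at most $n$ nodes and the minimum number of leaves.
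This is needed only in Corollary~\ref{cor:leafage}.

\paragraph*{$S$-forests and $S$-triangles}
A set $F\subseteq V$ is an \emph{$S$-forest} if no cycle of $G[F]$ meets $S$.
Subsets of $S$-forests are $S$-forests.
By taking complements, SFVS amounts to finding an $S$-forest of maximum weight.
An \emph{$S$-triangle} is a set of three pairwise adjacent vertices, at least one of which is in $S$.
The following fact is standard.

\begin{observation}\label{obs:triangle}
A set $F\subseteq V$ is an $S$-forest if and only if it contains no $S$-triangle.
\end{observation}
\begin{proof}
An $S$-triangle is a cycle meeting $S$.
Conversely, a shortest cycle of $G[F]$ through a vertex $s\in S$ has no chord, since a chord would give a shorter cycle through $s$. Hence it is a triangle.
\end{proof}

\section{Rooted tree models and related vertex orderings}\label{sec:orderings}
Fix any tree model of $G$ with a rooted host tree $T$, and let $P_1,\ldots,P_k$ be the paths from the root to the leaves.
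Let $r(v)$ be the node of $T_v$ nearest to the root, and let $d(v)$ be its depth. All nodes of $T_v$ are descendants of $r(v)$.
We number the vertices so that
\[
d(v_1)\leq d(v_2)\leq\cdots\leq d(v_n),
\]
and we put $V_i=\{v_1,\ldots,v_i\}$, with $V_0=\emptyset$.

\begin{definition}
The \emph{reach} $h_j(u)$ of a vertex $u$ along $P_j$ is the largest depth of a node of $T_u\cap P_j$, or $-1$ if there is no such node.
For $F\subseteq V$, let $R_j(F)$ consist of the two vertices of $F$ of largest reach along $P_j$, with ties broken in favor of the smaller index.
If $|F|<2$, let $R_j(F)=F$.
\end{definition}

Since $R_j$ selects the first two elements of a set in a fixed linear order, we have
\begin{equation}\label{eq:update}
R_j(F+v)=R_j\bigl(R_j(F)+v\bigr).
\end{equation}
We first note that the earlier neighbors of a vertex can be read off from their reach.

\begin{lemma}\label{lem:reach}
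Let $v=v_i$ and let $P_j$ contain $r(v)$. Then, for every $u\in V_{i-1}$,
\[
uv\in E \quad\Longleftrightarrow\quad r(v)\in T_u \quad\Longleftrightarrow\quad h_j(u)\geq d(v).
\]
\end{lemma}
\begin{proof}
The middle condition implies the other two, as $r(v)$ lies in both $T_v$ and $P_j$.
Either of the other two gives a node $x$ of $T_u$ that is a descendant of $r(v)$.
The subtree $T_u$ contains the path from $x$ up to $r(u)$.
Since $d(u)\leq d(v)$, this path visits the ancestor of $x$ at depth $d(v)$, which is $r(v)$.
\end{proof}

The next lemma is the test on which the algorithm rests.

\begin{lemma}\label{lem:test}
Let $v=v_i$, let $P_j$ contain $r(v)$, and let $F\subseteq V_{i-1}$ be an $S$-forest.
Then $F+v$ is an $S$-forest if and only if $R_j(F)+v$ is not an $S$-triangle.
\end{lemma}
\begin{proof}
If $R_j(F)+v$ is an $S$-triangle, then its superset $F+v$ is not an $S$-forest.

Conversely, suppose that $F+v$ is not an $S$-forest.
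By Observation~\ref{obs:triangle} it contains an $S$-triangle, necessarily of the form $\{a,b,v\}$.
Let $K$ be the set of neighbors of $v$ in $F$, so that $a,b\in K$.
By Lemma~\ref{lem:reach}, the subtrees of the vertices of $K$ all contain $r(v)$, so $K$ is a clique.
By the same lemma, the vertices of $K$ have larger reach along $P_j$ than those of $F\setminus K$.
Hence $R_j(F)$ consists of two vertices of $K$, and $R_j(F)+v$ is a triangle.
If $|K|=2$, this triangle is $\{a,b,v\}$.
If $|K|\geq3$, then every vertex of $K$ lies on a triangle of the $S$-forest $F$, so $a,b\notin S$ and therefore $v\in S$.
In both cases $R_j(F)+v$ is an $S$-triangle.
\end{proof}

\section{SFVS on graphs with bounded leafage}\label{sec:algorithm}
The sets $R_1(F),\ldots,R_k(F)$ decide whether the next vertex can be added to $F$, by Lemma~\ref{lem:test}, and they can be updated without knowing $F$, by \eqref{eq:update}.
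So they are all that the algorithm has to store.

\begin{theorem}\label{theo:main}
Given a chordal graph and a tree model whose rooted host tree has $t$ nodes and $k$ leaves, weighted \textsc{Subset Feedback Vertex Set} can be solved in $O(nt+n^{2k+1})$ time.
The hidden constant does not depend on $k$.
\end{theorem}
\begin{proof}
For each $i$, fix an index $j(i)$ such that $P_{j(i)}$ contains $r(v_i)$.
A \emph{state} of \emph{layer} $i$, where $0\leq i\leq n$, is a tuple $(i;X_1,\ldots,X_k)$ in which each $X_j$ is a set of at most two vertices.
We form an acyclic digraph on the states, with parallel arcs allowed.
For $1\leq i\leq n$, the state $(i-1;X_1,\ldots,X_k)$ has
\begin{itemize}
\item an arc of length $0$ to $(i;X_1,\ldots,X_k)$, which \emph{skips} $v_i$, and
\item unless $X_{j(i)}+v_i$ is an $S$-triangle, an arc of length $w(v_i)$ to $(i;R_1(X_1+v_i),\ldots,R_k(X_k+v_i))$, which \emph{keeps} $v_i$.
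\end{itemize}

Consider the paths from $(0;\emptyset,\ldots,\emptyset)$ to layer $i$.
We claim that the sets kept by these paths are exactly the $S$-forests $F\subseteq V_i$, and that the path keeping $F$ ends at $(i;R_1(F),\ldots,R_k(F))$.
This is clear for $i=0$. Assume it for $i-1$, and take the path of an $S$-forest $F\subseteq V_{i-1}$.
It can always be extended by skipping $v_i$, which changes none of the sets $R_j(F)$.
By Lemma~\ref{lem:test}, it can be extended by keeping $v_i$ exactly when $F+v_i$ is an $S$-forest, and then it ends at the claimed state by \eqref{eq:update}.
Every $S$-forest contained in $V_i$ is $F$ or $F+v_i$ for such an $F$, so the claim follows.
The path keeping $F$ has length $w(F)$.
Thus a longest path from $(0;\emptyset,\ldots,\emptyset)$ to layer $n$ keeps an $S$-forest of maximum weight, and we output the vertices that it skips.

For the running time we may assume $n\geq3$.
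One traversal of $T$ for each vertex gives all depths, reaches, and indices $j(i)$.
Together with sorting the vertices and building the adjacency matrix, this takes $O(nt+n^2)$ time.
There are $q=1+n+\binom n2\leq\frac79n^2$ choices for each $X_j$, so the states of a layer can be indexed by the $k$-digit numbers in base $q$.
Each state has at most two outgoing arcs, computable in $O(k)$ time.
Relaxing the arcs layer by layer, with back pointers, finds a longest path in $O(knq^k)$ time.
This is $O(n^{2k+1})$, because $k(7/9)^k$ is bounded.
\end{proof}

The expanded tree models constructed in \cite{PapT21} are rooted and have $\ell$ leaves and $O(\ell n)$ nodes.
On them Theorem~\ref{theo:main} gives the $O(n^{2\ell+1})$ bound of \cite[Theorem~10]{PapT21}.
As we may choose the root freely, we can also save one leaf.

\begin{corollary}\label{cor:leafage}
Let $\ell\geq2$. Weighted \textsc{Subset Feedback Vertex Set} can be solved in $O(n^{2\ell-1})$ time on chordal graphs whose connected components have leafage at most $\ell$, even if no tree model is given.
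\end{corollary}
\begin{proof}
Every cycle lies within one component, so we treat the components separately.
For a component on $p$ vertices, the algorithm of Habib and Stacho gives in $O(p^3)$ time a host tree with at most $p$ nodes and at most $\ell$ leaves.
Root this tree at a leaf, or at its only node.
The rooted tree has $k\leq\ell-1$ leaves, so Theorem~\ref{theo:main} solves the component in $O(p^{2\ell-1})$ time.
Since $2\ell-1\geq3$ and the sizes $p$ sum to $n$, the total time is $O(n^{2\ell-1})$.
\end{proof}

\section{Concluding Remarks}
We solved SFVS on chordal graphs of bounded leafage by one sweep over an unmodified tree model.
A path in our digraph from the initial state to the last layer is determined by the set that it keeps.
Hence counting these paths counts the subset feedback vertex sets, with $O(n^{2\ell-1})$ arithmetic operations.
Moreover, by Observation~\ref{obs:triangle}, a chordal graph has a cycle meeting $S$ only if it has an odd one.
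So our algorithm, like that of \cite{PapT21}, also solves \textsc{Subset Odd Cycle Transversal}.

The sweep pays for every leaf of the host tree, whatever the shape of the subtrees.
It therefore does not replace the separate polynomial-time algorithm of \cite{PapT21} for rooted path graphs, whose leafage is unbounded.
It would be interesting to have an equally short argument that covers both classes.

\end{document}
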